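\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\title{Canonical Components of Hyperbolic Links\\ Degenerate to Every Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $n$-dimensional variety over $\Qb$ is birational to a component of a limit of canonical components of hyperbolic $n$-component links in $S^3$. For $p\ge5$, every $n$-dimensional variety over $\Fb$ is birational to a component of the reduction of a single such canonical component.
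\end{abstract}

\section{Introduction}\label{sec:intro}

The $SL_2(\C)$ character variety of a hyperbolic link complement has a distinguished component, the canonical component, which contains the character of a discrete faithful representation. Its dimension is the number of components of the link. Little else is known about it as an algebraic variety. Macasieb, Petersen and van Luijk \cite{MPL} determined the canonical curves of the double twist knots, and Petersen and Reid \cite{PR} bounded the gonality and genus of canonical curves under Dehn filling. Landes \cite{La} showed that the canonical surface of the Whitehead link is rational, and raised the problem of which varieties can occur. The canonical surfaces computed afterwards by Harada \cite{Ha} and by Petersen and Tran \cite{PT} are all ruled.

We prove that every variety occurs once degeneration is allowed. This holds for links in $S^3$ with any prescribed number of components, and in particular for knots. The first statement concerns reduction modulo a prime.

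\begin{thmi}\label{thm:modp}
Let $p\ge5$ be prime and let $V$ be an irreducible variety of dimension $n\ge1$ over $\Fb$. There are infinitely many hyperbolic $n$-component links in $S^3$ with a canonical component whose reduction, at some prime above $p$, has an irreducible component birational to $V$.
\end{thmi}

The second statement concerns limits over $\C$.

\begin{thmi}\label{thm:limit}
Let $V$ be an irreducible variety of dimension $n\ge1$ over $\Qb$. There is an irreducible affine variety $X$ and a nonconstant morphism $X\to\C$, with fibers $X_\theta$, such that
\begin{enumerate}
\item for every large prime $m$, the fiber $X_{2\cos(\pi/m)}$ is birational to a canonical component of a hyperbolic $n$-component link $K_m\subset S^3$;
\item the limiting fiber $X_2$ has an irreducible component birational to $V$.
\end{enumerate}
\end{thmi}

Consequently, an invariant that can only drop on passing to a component of a degeneration is as large on canonical components as it is on arbitrary varieties. Here are two examples.

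\begin{cori}\label{cor:main}
\begin{enumerate}
\item For every $n\ge1$ there are hyperbolic $n$-component links in $S^3$ whose canonical components are of general type and have arbitrarily large geometric genus.
\item For $p\ge5$, every abelian variety over $\Fb$ is an isogeny factor of the abelian part of the stable reduction of the Jacobian of a canonical curve of a hyperbolic knot.
\end{enumerate}
\end{cori}

Both theorems come from a way of absorbing an arbitrary component of a character variety into a canonical one. We call a component \emph{regular} if its generic representation is Zariski dense and is infinitesimally determined by the traces of the meridians (Definition \ref{def:reg}).

\begin{thmi}\label{thm:merge}
Let $K\subset S^3$ be any link and let $V$ be a regular component of its character variety. There is an unknot $A$, disjoint from $K$, such that $K\cup A$ is hyperbolic and its canonical component contains $V$.
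\end{thmi}

The variety $X$ in Theorem \ref{thm:limit} is the canonical component of $K\cup A$, and the morphism is the trace of the meridian of $A$. The link $K_m$ is the preimage of $K$ in the $m$-fold cover of $S^3$ branched over $A$.

We do not prove that $V$ itself is birational to a canonical component in characteristic zero. The fiber $X_2$ has other components, and $V$ appears in it with multiplicity two. The exact realization problem has an arithmetic side that we leave open. A $PSL_2(\C)$ canonical component is birational to its image in the character variety of the boundary \cite{Du,KT}, and the peripheral eigenvalues satisfy a relation in $K_2$ \cite{CCGLS}. We do not know whether every curve over $\Qb$ carries such functions.

The closest earlier work is the universality theorem of Kapovich and Millson \cite{KM}. It realizes arbitrary singularities in representation schemes of closed $3$-manifold groups, at representations unrelated to a hyperbolic structure. The description of canonical components of periodic knots through the quotient link is due to Hilden, Lozano and Montesinos \cite{HLM}. Paoluzzi and Porti \cite{PP} developed it and studied reduction modulo the period. Making a diagram alternating by adding an unknot is an idea of Blair \cite{Bl}, and identifying deformations of elementary groups with derivations follows Rapinchuk \cite{Ra}. Our main external tools are Adams' theorem on augmented alternating links and the toric Bertini theorem of Zannier and of Fuchs, Mantova and Zannier.

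Section \ref{sec:prelim} recalls character varieties, and Section \ref{sec:ag} collects the algebraic geometry we need. Theorem \ref{thm:merge} is proved in Section \ref{sec:link}. In Section \ref{sec:periodic} we prescribe the component $V$ and deduce the remaining results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Representation and character varieties}
For an oriented link $J\subset S^3$, put $\Gamma_J=\pi_1(S^3\setminus J)$ and $R(J)=\Hom(\Gamma_J,SL_2(\C))$, and let $X(J)$ be the character variety \cite{CS}. Irreducible components of $X(J)$ are defined over $\Qb$. A point of a component is \emph{generic} if it lies in no proper subvariety defined over $\Qb$.

If $J'$ is obtained from $J$ by erasing a component or by Dehn filling, then $\Gamma_{J'}$ is a quotient of $\Gamma_J$, and we regard $X(J')$ as a subset of $X(J)$. Homomorphisms $\Gamma_J\to\{\pm1\}$ act on $X(J)$ by \emph{sign twists}. They can change the signs of the meridians of different components independently.

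We write $g^0$ for the traceless part of a matrix $g$, and give $\slt$ the bilinear form $\tr(ab)$.

\subsection{Canonical components}
A \emph{canonical component} of a hyperbolic link is a component of $X(J)$ containing a discrete faithful character. There may be several, because of sign twists and orientation. We use three standard facts; see \cite[Proposition 3.2.1]{CS} and \cite{Th,NZ,BP}.

\begin{itemize}
\item[(T1)] Let $J$ be any link with $n$ components. If $\rho$ is irreducible and sends no peripheral subgroup into $\{\pm I\}$, then every component of $R(J)$ through $\rho$ has dimension at least $n+3$.
\item[(T2)] If $J$ is hyperbolic, its discrete faithful characters are smooth points of $X(J)$. The traces of any slopes, one on each cusp, are local coordinates there.
\item[(T3)] Filling one cusp of a hyperbolic link along a long slope, or with a small cone angle $2\pi/m$, gives a hyperbolic manifold or orbifold. Its holonomies lift to representations of $\Gamma_J$, and these lifts approach the discrete faithful characters of $J$. In the manifold case the core is loxodromic.
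\end{itemize}

\subsection{Regular components}
Let $K$ have $n$ components, with meridians $\kappa_1,\dots,\kappa_n$. Let $\Omega$ be an algebraically closed field of characteristic different from $2$. Suppose that $\rho:\Gamma_K\to SL_2(\Omega)$ satisfies $\tr\rho(\kappa_i)\ne\pm2$ for all $i$. With coefficients in $\slt(\Omega)$ twisted by $\Ad\rho$, put
\[
H(K,\rho)=\ker\Big(H^1(\Gamma_K)\to\bigoplus_i H^1(\langle\kappa_i\rangle)\Big).
\]
This is the space of first order deformations that preserve the traces of the meridians. Each summand on the right has dimension one.

\begin{defn}\label{def:reg}
Such a representation is \emph{regular} if its image is Zariski dense and $H(K,\rho)=0$. A component of $X(K)$ is \emph{regular} if its generic points are characters of regular representations.
\end{defn}

At a regular representation the tangent space of the scheme $\Hom(\Gamma_K,SL_2)$ has dimension at most $n+3$. Over $\C$, (T1) then shows that the scheme is smooth of dimension $n+3$ there, and that the traces of the meridians are local coordinates on $X(K)$. So a regular component has dimension $n$, and at its generic points the meridians have transcendental eigenvalues.

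\section{Algebraic geometry}\label{sec:ag}

\subsection{Reduction modulo a prime}
Finitely many trace functions generate the ring of all trace functions over $\Z$ \cite{GM}. They embed $X(J)$ in an affine space. Let $Y$ be a component defined over a number field, and let $\mathcal O$ be the local ring of a prime above $p$. The \emph{reduction} of $Y$ is the fiber over $\Fb$ of the closure of $Y$ in affine space over $\mathcal O$. It does not depend on the generators. By flatness, each of its irreducible components has dimension $\dim Y$.

\subsection{Covers of tori}
We use the following case of \cite[Theorem 1.5]{FMZ}; see also \cite{Za}. Let $\pi:B\to\Gm^2$ be a finite surjective map of degree $e$ from an irreducible complex variety. Suppose that the pullback of $B$ by the $e$-th power map is irreducible. Then $\pi^{-1}(H)$ is irreducible for all but finitely many connected one-dimensional subgroups $H$.

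\begin{prop}\label{prop:bertini}
Let $Z$ be an irreducible complex variety, and let $L,M:Z\to\C^*$ be algebraically independent regular functions. Suppose that the smooth locus of $Z$ contains a loop on which $M$ has winding number $\pm1$ and $L$ has winding number $0$. Then for all but finitely many integers $q$, the hypersurface $ML^q=1$ has at most one irreducible component on which $L$ is not a constant root of unity.
\end{prop}

\begin{proof}
Let $F$ be the algebraic closure of $\C(L,M)$ in $\C(Z)$. It is a finite extension. So the pairs $(a/e,b/e)$ for which $L^aM^b$ is an $e$-th power in $F$ form a lattice containing $\Z^2$. An $e$-th root of $L^aM^b$ is a unit on the smooth locus, and the loop shows that $e$ divides $b$. Hence the lattice is $\frac1d\Z\times\Z$ for some $d$.

Choose $L'\in F$ with $L'^d=L$. Let $\pi:B\to\Gm^2$ be the normalization in $F$ of the torus with coordinates $L',M$. By the choice of $d$ and Kummer theory, every pullback of $B$ by a power map is irreducible. The subgroups $H_q=\{ML'^{dq}=1\}$ are connected and distinct. So $\pi^{-1}(H_q)$ is irreducible for all but finitely many $q$.

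Since $F$ is algebraically closed in $\C(Z)$, some dense open set $Z'\subset Z$ maps smoothly to $B$ with irreducible fibers. For these $q$, therefore, at most one component of $\{ML^q=1\}$ meets $Z'$. Any other component is one of the finitely many divisors in $Z\setminus Z'$. If a divisor satisfies $ML^q=1$ for two values of $q$, then $L$ is a constant root of unity on it.
\end{proof}

\subsection{Plurigenera}
The plurigenera of a variety are those of a smooth projective model. Consider a projective morphism with connected fibers from a complex variety onto a smooth curve. Takayama \cite{Ta} proved that each plurigenus of a general fiber is at least the sum of the corresponding plurigenera of the irreducible components of any special fiber. We use this only for Corollary \ref{cor:main}.

\section{The link $K\cup A$}\label{sec:link}

Fix a link $K=K^1\cup\dots\cup K^n$, a regular component $V\subset X(K)$, and a representation $\rho$ whose character is generic in $V$. We write $\mu_A,\lambda_A$ for the meridian and longitude of $A$. A subscript $\theta$ denotes the locus $\tr\mu_A=\theta$. We prove Theorem \ref{thm:merge} in the following form.

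\begin{thm}\label{thm:main}
There is an unknot $A$ such that $K\cup A$ is hyperbolic and has exactly one canonical component $X$. This component contains $V$, and $X_\theta$ is irreducible for all but finitely many $\theta$. Moreover $\tr\rho(\lambda_A)\neq\pm2$, and $\rho$ is a smooth point of $R(K\cup A)$. We may also require the following.
\begin{enumerate}
\item The linking numbers of $A$ with the $K^i$ are congruent to $1$ modulo a given positive integer.
\item We have $\tr\bar\rho(\lambda_A)\ne\pm2$, where $\bar\rho$ is a given representation of $\Gamma_K$ over a field of odd characteristic whose meridians have transcendental eigenvalues.
\end{enumerate}
\end{thm}

We first weave $A$ through a diagram of $K$ and put a crossing circle at each crossing of $A$ with $K$. For this larger link, the representations are described by a linkage whose irreducibility can be checked directly. We then remove the crossing circles by Dehn filling, one at a time.

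\subsection{The diagram}
Present $K$ as a closed braid on $r\ge3$ strands. We require that, at one level, the Wirtinger generators of the strands are sent by $\rho$ to matrices $g_1,\dots,g_r$ such that
\begin{equation}\label{eq:pair}
g_{r-1},g_r\text{ have no common eigenvector},\qquad \tr(g_{r-1}^0g_r^0)\ne0 .
\end{equation}
This is possible. By Zariski density, two conjugates of a meridian have images satisfying \eqref{eq:pair}. Pull $K$ along the paths defining them until they are the meridians of two short parallel arcs. Place these arcs farthest from the intended axis, and apply Alexander's procedure to the rest of $K$. Note that the $g_i$ generate $\rho(\Gamma_K)$.

Draw the strands vertically, with the vertical direction periodic, on a cylinder whose two ends are capped off. Let $N$ be a large even integer. Draw $N$ horizontal \emph{passes}, indexed by $k\in\Z/N$, each crossing all the strands. Join passes $k$ and $k+1$ on the right when $k$ is odd and on the left when $k$ is even. The result is a simple closed curve $A$, hence an unknot.

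\emph{Band} $k$ lies below pass $k$ and above pass $k+1$. Put the letters of the braid in bands $11,\dots,N$, at most one in each band, so that the strands carry $g_1,\dots,g_r$ in bands $1,\dots,10$. The regions of band $k$ are denoted $(k,0),\dots,(k,r)$ from left to right. A letter $\sigma_i^{\pm1}$ divides $(k,i)$ into an upper and a lower region. The regions $(k,0)$ with $k$ odd are all one region $P_L$. The regions $(k,r)$ with $k$ even are all one region $P_R$.

The parity of $k+i$ is a checkerboard coloring. In an alternating diagram, the sign of a letter $\sigma_i^{\pm1}$ in band $k$ is determined by this parity. We put each letter in a band of the correct parity. We can then choose the \emph{mixed crossings}, those of $A$ with $K$, so that the diagram $D$ of $K\cup A$ is alternating.

At the crossing of pass $k$ with strand $i$, add a crossing circle through the two opposite regions $(k-1,i-1)$ and $(k,i)$. It encircles one edge of $K$ and one edge of $A$. Call these circles $C_1,\dots,C_c$, with meridians $\mu_j$ and longitudes $\lambda_j$. Put $J_0=K\cup A\cup C_1\cup\dots\cup C_c$.

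\begin{lem}\label{lem:hyp}
The link $J_0$ is hyperbolic.
\end{lem}

\begin{proof}
Adams \cite[Theorem 2.1]{Ad} proved the following. Start with a reduced alternating diagram of a prime nonsplit link that is not a $2$-braid. Add vertical circles along disjoint minimal arcs, each joining two nonadjacent regions, with at most one circle for each pair of regions. The result is hyperbolic.

The diagram $D$ is connected, and two of its regions share at most one edge. So it is reduced, and the link is prime and nonsplit \cite{Me}. It is not the diagram of a $2$-braid. The two regions met by a circle have the same color, so they are not adjacent. Their second indices determine $i$. At least one of them is neither leftmost nor rightmost, and that one determines $k$. So different circles join different pairs of regions.
\end{proof}

Given integers $q_1,\dots,q_j$, let $J_j$ be obtained from $J_0$ by filling $C_i$ along $\mu_i\lambda_i^{q_i}$ for $i\le j$. This inserts full twists between $A$ and $K$. So $J_j$ is a link in $S^3$ in which $K$ is unchanged and $A$ is unknotted. The link of Theorem \ref{thm:main} will be $J_c$.

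\subsection{The component containing $V$}
Erasing $A$ from $J_j$ leaves $K$ together with $c-j$ small meridional circles. The group of this link is obtained from $\Gamma_K$ by adjoining $\mu_i$, for $i>j$, subject to commuting with $\lambda_i$, which is now a meridian of $K$. So the extensions of $\rho$ to $\Gamma_{J_j}$ with $\mu_A\mapsto I$ are parametrized by
\[
\mathbb T_j=\prod_{i>j}Z(\rho(\lambda_i))\cong\Gm^{c-j},
\]
where $Z(\cdot)$ denotes the centralizer in $SL_2(\C)$. We denote them by $\rho_z$.

Under $\rho_z$, the matrices on the edges of $K$ do not depend on $z$. At a mixed crossing both edges of $K$ carry the same matrix $g$, and the Wirtinger generator of $A$ is conjugated by an element $t\in Z(g)$. If the circle there is unfilled, $t$ is a free coordinate on $\mathbb T_j$. If it is filled with parameter $q$, then $t$ is $g^{\pm q}$ times a fixed power of $g$.

The matrix $\rho_z(\lambda_A)$ is the cyclic product of these elements $t$. As a function of the eigenvalue $s$ of one of them,
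\begin{equation}\label{eq:trace}
\tr\rho_z(\lambda_A)=\alpha s+\delta s^{-1},
\end{equation}
where $\alpha,\delta$ are the diagonal entries, in an eigenbasis of $g$, of the product of the other factors. This expression equals $\pm2$ for at most four values of $s$.

Call $z$ \emph{good} if $\tr\rho_z(\lambda_A)\ne\pm2$. For $j<c$ the good points form a dense open subset of $\mathbb T_j$. The single point of $\mathbb T_c$ is good for all but finitely many $q_c$, and we exclude the exceptions. The same argument gives condition (2) of Theorem \ref{thm:main} for all but finitely many $q_c$.

Near $\rho_z$ with $z$ good, $\mu_A$ commutes with a matrix having distinct eigenvalues. So $\mu_A\mapsto\exp(\eps\xi)$, where $\xi\in\slt$ has eigenvalues $\pm1$ and commutes with the image of $\lambda_A$. After a choice of sign, $\xi$ and $\eps$ are holomorphic.

\begin{lem}\label{lem:smooth}
If $z$ is good, then $R(J_j)$ is smooth at $\rho_z$. Local coordinates on $X(J_j)$ are given by $\eps$, the traces of the meridians of $K$, and the eigenvalues of the $\mu_i$ for $i>j$ on chosen eigenlines of the $\lambda_i$.
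\end{lem}

\begin{proof}
The subscheme $\eps=0$ is the representation scheme of the link with $A$ erased. Since $\rho$ is regular, it is smooth of dimension $n+c-j+3$, with the other listed functions as coordinates on its character variety. So the tangent space of $R(J_j)$ has dimension at most $n+c-j+4$. By (T1), the dimension of $R(J_j)$ is at least this number.
\end{proof}

The good points form a connected set. They therefore lie on a single component $W_j$ of $X(J_j)$, whose dimension is the number of components of $J_j$. Since the character of $\rho$ is generic in $V$, the component $W_c$ contains $V$. We will prove the following statement by induction on $j$.

\begin{itemize}
\item[$(*_j)$] The link $J_j$ is hyperbolic, $W_j$ contains all of its discrete faithful characters, and $(W_j)_\theta$ is irreducible for all but finitely many $\theta$.
\end{itemize}

\subsection{First order configurations}
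Take $j=0$, and let $\Sigma$ be the set of pairs $(z,\xi)$ with $z$ good and $\xi$ as above at $\eps=0$. It is an unramified double cover of the good set. A point of $\Sigma$ amounts to the following data:
\begin{itemize}
\item an element $t\in Z(g)$ at each mixed crossing, with cyclic product different from $\pm I$;
\item an element $\xi_e\in\slt$ with eigenvalues $\pm1$ on each edge $e$ of $A$, such that the values on consecutive edges are related by $\Ad(t)$.
\end{itemize}

The \emph{closing regions} are $(2,i)$ for $1\le i\le r-2$, together with $(1,r-1)$ and $(3,r-1)$. A closing region $P$ has an edge of $K$ on its left, carrying a matrix $g$. It has edges of $A$ above and below, carrying $\xi$ and $\xi'$. Put $\delta_P=\det(g^0,\xi,\xi')$, computed in the three-dimensional space $\slt$.

\begin{lem}\label{lem:first}
The variety $\Sigma$ is connected. It contains the following points.
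\begin{enumerate}
\item A point at which $\delta_P\ne0$ for every closing region $P$.
\item For each closing region $P$, a point at which $\delta_P=0$, the vectors $g^0$ and $\xi-\xi'$ span a nondegenerate plane, and $\delta_{P'}\ne0$ for every other closing region $P'$.
\end{enumerate}
At these points no $\xi_e$ has an eigenvector in common with the matrix on any edge of $K$.
\end{lem}

\begin{proof}
Put $T_i=Z(g_i)$. These tori generate a Zariski dense subgroup, so no nonempty proper closed subset of $SL_2(\C)$ is invariant under all of them. Multiplying an irreducible proper closed subset by all the $T_i$, in any order, therefore increases its dimension. It follows that the products of the elements $t$ along passes $5,6,7$ are dense in $SL_2(\C)$. The same holds for passes $8,9,10$.

Apply \eqref{eq:trace} at a crossing on pass $1$. For general values of the other coordinates we get $\alpha\delta\ne0,1$. Then $\tr^2\rho_z(\lambda_A)-4$ has simple zeros, so it is not a square. Hence $\Sigma$ is connected.

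Let $k_0$ be the algebraic closure of the field generated by the entries of the matrices on $K$. Call $\xi$ \emph{general} if its entries generate a field of transcendence degree two over $k_0$. A general $\xi$ shares no eigenvector with these matrices.

It suffices to construct the data outside passes $5,\dots,10$ with every $\xi_e$ general. Indeed, let $\xi_{\rm in}$ and $\xi_{\rm out}$ be the values on the edges entering and leaving these passes. Choose $Q$ with $\Ad(Q)\xi_{\rm in}=\xi_{\rm out}$ that makes the cyclic product different from $\pm I$. Starting from $\xi_{\rm in}$, the eigenvector condition on passes $5,6,7$ is an open condition on their elements $t$. It holds when they are all trivial. So the corresponding products contain a dense open set $U_1\subset SL_2(\C)$. Starting backwards from $\xi_{\rm out}$, passes $8,9,10$ give a dense open set $U_2$. Since $U_2U_1=SL_2(\C)$, we can complete the data with product $Q$.

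Write $\xi_{k,i}$ for the value on pass $k$ above the region $(k,i)$. Start with a general $\xi_{2,0}=\xi_{3,0}$ and proceed along $A$ in both directions. Unless stated otherwise, choose each $t$ transcendental over all previous choices. This keeps the $\xi_e$ general. It remains to see that such choices give $\delta_P\ne0$, and that at any one closing region we may instead arrange (2).

Consider $P=(2,i)$ with $i\le r-2$. Diagonalize $g_i$. Let $(\beta,\gamma)$ and $(\beta',\gamma')$ be the off-diagonal entries of $\xi_{2,i-1}$ and $\xi_{3,i-1}$. They are all nonzero. After crossing strand $i$ they become $(s\beta,s^{-1}\gamma)$ and $(s'\beta',s'^{-1}\gamma')$, with $s,s'$ at our disposal. Up to a nonzero constant,
\[
\delta_P=(s/s')\beta\gamma'-(s'/s)\gamma\beta' .
\]
This is nonzero except at two opposite values of $s/s'$. At those values the two off-diagonal parts are proportional, with opposite ratios. Choose the value for which the ratio is not $1$. Then both off-diagonal entries of $\xi_{2,i}-\xi_{3,i}$ are nonzero, so this vector spans a nondegenerate plane with $g_i^0$. Taking $s$ transcendental keeps both $\xi_{2,i}$ and $\xi_{3,i}$ general.

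Next consider $P=(1,r-1)$. The region $(3,r-1)$ is treated in the same way, using passes $3$ and $4$. Here $\xi=\xi_{2,r-1}$ is general, and $\xi'=\xi_{1,r-1}$ may be any point of its $T_r$-orbit. The intermediate value $\xi_{1,r}$ can be kept general, because strand $r$ is crossed twice. The orbit is a conic in the affine plane where the pairing with $g_r^0$ takes a fixed nonzero value. It is not contained in the linear plane $\Pi$ spanned by $g_{r-1}^0$ and $\xi$. So a general choice gives $\delta_P\ne0$.

For (2), note that $\Pi$ is nondegenerate. By \eqref{eq:pair} and the generality of $\xi$, the orthogonal projection $b$ of $g_r^0$ to $\Pi$ is not isotropic. Let $\xi'$ be the image of $\xi$ under the reflection of $\Pi$ that fixes $b$. It has the same norm as $\xi$ and the same pairing with $g_r^0$, so it lies on the orbit. It is general, since $\xi\mapsto\xi'$ is a birational involution defined over $k_0$. The nonzero vector $\xi-\xi'$ is orthogonal to $b$. The vector $g_{r-1}^0$ is not, by \eqref{eq:pair}. So these two vectors span $\Pi$.
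\end{proof}

\subsection{The linkage}

\begin{prop}\label{prop:base}
Statement $(*_0)$ holds.
\end{prop}

A representation of $\Gamma_{J_0}$ assigns a Wirtinger matrix $g_e$ to each edge $e$ of $D$. Call it \emph{nondegenerate} if the following conditions hold.
\begin{itemize}
\item[(N1)] At each mixed crossing, the matrices on an edge of $K$ and on an edge of $A$ have no common eigenvector. Neither do the matrices on the two edges of $K$ bounding $(2,r-1)$.
\item[(N2)] For each closing region, $I$ and the matrices on its left, upper and lower edges are linearly independent.
\end{itemize}
Let $U\subset R(J_0)$ be the open set of nondegenerate representations in which no meridian of $K\cup A$ has trace $\pm2$.

\begin{lem}\label{lem:U}
For every $\theta\ne2$ close to $2$, the set $U_\theta$ is irreducible and meets the preimage of $W_0$.
\end{lem}

\begin{proof}
\emph{Passing to a linkage.} The product of the four edge matrices around a crossing of $D$, with its circle included, is trivial. So there are unique matrices $h_P\in SL_2(\C)$, one for each region, with $h_{P_R}=I$ and $g_e=h_Ph_Q^{-1}$ whenever $P$ is to the left of $e$ and $Q$ is to its right.

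Let $\mathcal L$ be the variety of all collections $(h_P)$ and numbers $x_1,\dots,x_n\ne\pm2$ such that
\[
\tr g_e=x_i\ \text{ for }e\subset K^i,\qquad \tr g_e=\theta\ \text{ for }e\subset A,
\]
and such that the Wirtinger relations hold at the crossings of $K$ with itself. The function $\tr(h_Ph_Q^{-1})$ is the restriction of a nondegenerate symmetric bilinear form on $M_2(\C)$. So $\mathcal L$ is the configuration space of a linkage on the quadric $SL_2(\C)$.

Over the open set where (N1) holds, the map $R(J_0)_\theta\to\mathcal L$ is a covering with group $\{\pm1\}^c$. To see this, consider a mixed crossing. After undoing the crossing itself, the two strands give one pair of matrices on each side of the circle. These pairs have the same traces and the same product, and they are irreducible. So they are conjugate by a matrix that is unique up to sign and commutes with the product. This is exactly the condition on the meridian of the circle.

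\medskip
\emph{Points near $\Sigma$.} Write $\theta=2\cosh\eps$. By Lemma \ref{lem:smooth}, each point of $\Sigma$ has nearby smooth points of $R(J_0)_\theta$ when $\eps\ne0$ is small. There the edges of $A$ carry $\cosh\eps\cdot I+\sinh\eps\cdot\xi_e$, and the $\xi_e$ and $\delta_P$ extend holomorphically across $\eps=0$. Condition (N2) at $P$ says that $\delta_P\neq0$. So Lemma \ref{lem:first}(1) gives a point $\omega_0\in U_\theta$ over $W_0$.

Fix a closing region $P$. The function $\delta_P$ is not identically zero on the connected manifold $\Sigma$. So its zero in Lemma \ref{lem:first}(2) persists for all small $\eps$. This gives a smooth point $\omega_P\in R(J_0)_\theta$ satisfying (N1), and satisfying (N2) at every closing region except $P$.

Let $h_1,h_2,h_3$ be the matrices of the regions to the left of, above and below $P$. After right multiplication by $h_P^{-1}$, their span is that of $g^{\pm1}$, $\exp(\pm\eps\xi)$ and $\xi-\xi'$. Here we use that $P$ lies on the same side of $A$ along both edges. As $\eps\to0$, this span tends to the nondegenerate space spanned by $I$, $g^0$ and $\xi-\xi'$. Thus at $\omega_P$ the matrices $h_1,h_2,h_3$ span a nondegenerate three-dimensional space. It contains $h_P$, because $\delta_P=0$.

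\medskip
\emph{Building the linkage.} Choose the $x_i$ first, and then add the regions one at a time in the following order.
\begin{enumerate}
\item Starting from $P_R=(4,r)$, add band $4$ from right to left. Then add $P_L=(5,0)$.
\item Add the rest of bands $5,\dots,N$, going from left to right in odd bands and from right to left in even bands. If a band contains a letter, add the lower part of the divided region last.
\item Add $(2,0)$. For $i=1,\dots,r-2$, add $(1,i)$, $(3,i)$ and $(2,i)$ in this order.
\item Add $(2,r-1)$, $(1,r-1)$, $(3,r-1)$, $(1,r)$ and $(3,r)$ in this order.
\end{enumerate}
Each step is of one of four kinds.

(a) The region has one earlier neighbor. Then $h_P$ ranges over a translate of a semisimple conjugacy class, which is smooth and irreducible.

(b) The region lies below a letter. Then $h_P$ is determined by the Wirtinger relation, and the two new trace conditions hold automatically.

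(c) The region has two earlier neighbors, across a pair of edges that appears in (N1). We are then choosing two matrices with given traces and given product. Irreducibility of this pair depends only on the earlier data. When it holds, the step is a smooth map. Its fiber is one orbit of the centralizer of the product, and so is an irreducible curve.

(d) The region is a closing region, with three earlier neighbors $h_1,h_2,h_3$. Where (N2) holds the step is \'etale. Where $h_1,h_2,h_3$ span a nondegenerate three-dimensional space, the three trace conditions confine $h_P$ to a line orthogonal to this space. With a suitable parameter $\tau$ on the line, the equation $\det h_P=1$ becomes $\tau^2=\Delta$. Here $\Delta$ is a regular function of the earlier data, and $\tau=0$ exactly when $h_P$ lies in the span.

Let $\mathcal L_s$ be the variety of the first $s$ regions, subject to the nondegeneracy conditions just named for those steps. It is smooth, and it is nonempty because of $\omega_0$. We show by induction that it is irreducible. Steps (a), (b) and (c) are open maps with irreducible fibers, so they preserve irreducibility. At a step of kind (d), it is enough to show that $\Delta$ is not a square in the function field of $\mathcal L_{s-1}$.

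The point $\omega_P$ projects to a point of $\mathcal L_{s-1}$ at which $\Delta=0$. Suppose that $\Delta=f^2$. Then $f$ is regular near this smooth point and is not identically zero. So the variety $\tau^2=\Delta$ has two distinct branches through the image of $\omega_P$. All later steps are smooth at $\omega_P$, so $\mathcal L$ also has two branches there. But $\mathcal L$ is locally isomorphic to $R(J_0)_\theta$, which is smooth at $\omega_P$. This contradiction completes the induction.

\medskip
\emph{Signs.} The set $U_\theta$ is a $\{\pm1\}^c$-cover of a smooth irreducible variety, so this group permutes its components transitively. The group acts by changing the signs of the $\mu_j$. It therefore moves $\omega_0$ to points lying near other points of $\Sigma$, with the same $\eps$. Paths in the connected set $\Sigma$ lift, for small $\eps$, to paths in the smooth locus of $R(J_0)_\theta$. So all translates of $\omega_0$ lie on one irreducible component, and $U_\theta$ is irreducible.
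\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
Irreducibility of fibers is a constructible condition. By Lemma \ref{lem:U}, $U_\theta$ is irreducible for all but finitely many $\theta$. Hence $U$ has exactly one component on which $\tr\mu_A$ is nonconstant. The image of this component is dense in $W_0$. It follows that $(W_0)_\theta$ is irreducible for all but finitely many $\theta$.

We claim that every discrete faithful representation is nondegenerate. It sends all meridians to parabolics, and meridians of $K$ and of $A$ have different fixed points. The two meridians of $K$ in (N1) do not commute in $\Gamma_{J_0}$, because their images under $\omega_0$ do not. The same is true of the two meridians of $A$ at a closing region. In a discrete group, noncommuting parabolics have different fixed points. This gives (N1). Three nilpotent matrices in $\slt$ with different kernels are linearly independent, which gives (N2).

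By (T2), every canonical component therefore meets the image of $U$ in a dense set on which $\tr\mu_A$ is nonconstant. So it equals $W_0$. Hyperbolicity is Lemma \ref{lem:hyp}.
\end{proof}

\subsection{Filling the crossing circles}

\begin{prop}\label{prop:step}
If $j<c$ and $(*_j)$ holds, then $(*_{j+1})$ holds for all sufficiently large $q=q_{j+1}$.
\end{prop}

\begin{proof}
Write $\mu,\lambda$ for the meridian and longitude of $C_{j+1}$. Fix a transcendental $\theta$ close to $2$. The fiber $(W_j)_\theta$ is irreducible. Over its open subset $\tr\lambda\ne\pm2$, let $Z$ be the double cover given by choosing an eigenvalue $L$ of $\lambda$. Let $M$ be the eigenvalue of $\mu$ on the same eigenline.

We check the hypotheses of Proposition \ref{prop:bertini}. The variety $W_j$ contains a discrete faithful character with $\tr\mu_A=2$. Applying (T2) there shows that $\tr^2\lambda-4$ has a simple zero on $(W_j)_\theta$. So $Z$ is irreducible. At $\eps=0$ the function $L$ is an eigenvalue of a meridian of $K$. By Lemma \ref{lem:smooth}, $L$ and $M$ are therefore algebraically independent on $Z$.

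Now let the coordinate of $\mathbb T_j$ belonging to $C_{j+1}$ run once around a large circle, with the other coordinates fixed. By \eqref{eq:trace}, the points of this circle are good, and $\tr^2\rho_z(\lambda_A)-4$ has even order at infinity. So $\xi$ returns to its initial value. For $\theta$ close enough to $2$, the circle deforms to a loop in the smooth locus of $Z$. On this loop $M$ winds once and $L$ is nearly constant.

Thus, for large $q$, the hypersurface $ML^q=1$ in $Z$ has at most one component on which $L$ is not a constant root of unity.

For large $q$ the link $J_{j+1}$ is hyperbolic by (T3). Let $Y$ be either $W_{j+1}$ or any canonical component of $J_{j+1}$. Then $Y$ contains a smooth point of $X(J_j)$ that lies on $W_j$. In the first case this follows from Lemma \ref{lem:smooth}, and in the second from (T2), (T3) and $(*_j)$. So $Y$ is a hypersurface in $W_j$.

The function $\tr\mu_A$ is nonconstant on $Y$. At a generic point of $Y$, the eigenvalues of $\lambda$ are not roots of unity. Indeed, $\lambda$ has transcendental eigenvalues under $\rho_z$ in the first case, and is the loxodromic core in the second.

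Since $\theta$ is transcendental, every component of $Y_\theta$ contains a generic point of $Y$. Each such component therefore lifts to the one distinguished component of $\{ML^q=1\}$. Hence $Y_\theta$ is irreducible, and so is the fiber of $Y$ over all but finitely many values. Moreover, all the possible choices of $Y$ share a generic point, so they coincide. This is $(*_{j+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $q_1,\dots,q_c$ successively by Proposition \ref{prop:step}, and put $K\cup A=J_c$ and $X=W_c$. The first assertions are $(*_c)$ and Lemma \ref{lem:smooth}. Changing $q_j$ by one changes by one the linking number of $A$ with the component of $K$ encircled by $C_j$. Every component is encircled, and all large $q_j$ are allowed, so we can arrange (1). Condition (2) excludes only finitely many $q_c$.
\end{proof}

\section{Periodic links}\label{sec:periodic}

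\subsection{Prescribing a regular component}
Let $R$ be a domain generated as a ring by elements $b_1,\dots,b_l$ together with the inverses of all $b_j$ and $b_j+1$. Suppose that $t_1,\dots,t_n$ and $t_1-1$ are among the $b_j$. Let $\varphi:R\to\Omega$ be a homomorphism to an algebraically closed field of characteristic $0$ or at least $5$. We assume that
\begin{itemize}
\item each $\varphi(t_i)$ is transcendental over the prime field, and
\item every derivation $R\to\Omega$ that vanishes on $t_1,\dots,t_n$ is zero.
\end{itemize}

\begin{prop}\label{prop:prescribe}
There are an $n$-component link $K\subset S^3$ and a representation $\sigma:\Gamma_K\to SL_2(R)$ with the following properties. Every element of $R$ is a trace of $\sigma$, the meridians have eigenvalues $t_i^{\pm1}$, and $\varphi\sigma$ is regular.
\end{prop}

Put $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $v(b)=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$. Let $G$ be the group generated by $u(R)$ and $v(R)$. For a unit $a$, it contains
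\[
w(a)=u(a)v(-a^{-1})u(a)=\begin{pmatrix}0&a\\-a^{-1}&0\end{pmatrix},\qquad
d(a)=w(a)w(1)^{-1}=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.
\]
The ring $R$ is additively spanned by a finitely generated group of units. Conjugation by $d(a)$ sends $u(b)$ to $u(a^2b)$, and conjugation by $w(1)$ exchanges $u(R)$ and $v(R)$. So $G$ is finitely generated. It is normally generated by $d(t_1)$, because $t_1^2-1$ is a unit. Also $\tr u(b)v(1)=2+b$, and $\varphi(G)$ is Zariski dense.

\begin{lem}\label{lem:rigid}
Let $\psi:G\to SL_2(\Omega[\eps]/(\eps^2))$ be a deformation of $\varphi$ that preserves the traces of the $d(t_i)$. Then $\psi$ is trivial.
\end{lem}

\begin{proof}
Put $t=\varphi(t_1)$, and conjugate so that $\psi(d(t_1))=d(t)$. Suppose that $\varphi(b)\ne0$, and let $B=\psi(u(b))$. Then $B$ commutes with $d(t)Bd(t)^{-1}$, which gives
\[
(t^2-t^{-2})B_{12}B_{21}=0,\qquad (t^2-1)B_{12}(B_{11}-B_{22})=0 .
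\]
Since $B_{12}$ is a unit and $\det B=1$, the matrix $B$ is upper unipotent. If $\varphi(b)=0$, the same conclusion follows from $b=(b+1)-1$. So $\psi(u(b))=u(f(b))$ for an additive lift $f$ of $\varphi$. In the same way $\psi(v(R))$ is lower unipotent. After a diagonal conjugation we have $f(1)=1$.

The matrix $\psi(w(a))$ inverts $d(t)$, so it is antidiagonal. A product $u(x)v(y)u(x)$ is antidiagonal only when it equals $w(x)$. Hence $\psi(w(a))=w(f(a))$. It follows that $\psi(v(b))=v(f(b))$ and $\psi(d(a))=d(f(a))$. Conjugating $u(b)$ by $d(a)$ now gives
\[
f(a^2b)=f(a)^2f(b)\qquad\text{for every unit }a .
\]
Subtracting this identity for $a=b_j$ from that for $a=b_j+1$ gives $f(b_jb)=f(b_j)f(b)$.

The elements $a$ with $f(ab)=f(a)f(b)$ for all $b$ form a subring. It contains the inverse of each unit of $R$ lying in it, so it is all of $R$. Therefore $f=\varphi+\eps\partial$ for a derivation $\partial$. The trace condition gives $\partial t_i=0$ for all $i$, and so $\partial=0$.
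\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prescribe}]
A finitely generated group that is normally generated by one element is a quotient of a knot group, with a meridian mapping to that element \cite{GA,Jo}. Apply this to $G$ and $d(t_1)$. Add $n-1$ split unknots, with meridians sent to $d(t_2),\dots,d(t_n)$.

Thus there are $n$-component links $K$ with a surjection $\sigma:\Gamma_K\to G$ sending the meridians to conjugates of the $d(t_i)^{\pm1}$. Choose one for which $\dim H(K,\varphi\sigma)$ is least. We show that this dimension is zero.

Suppose that a cocycle $\eta$ represents a nonzero class. By Lemma \ref{lem:rigid}, $\eta$ does not descend to $G$. So $\eta(\ker\sigma)$ is a nonzero additive subgroup of $\slt(\Omega)$. It is invariant under $\Ad\varphi(G)$, and hence spans $\slt(\Omega)$. By polarization, some $\gamma\in\ker\sigma$ has $\tr(\eta(\gamma)^2)\ne0$.

After crossing changes of a curve with itself, $\gamma$ is represented by a knot $C\subset S^3\setminus K$ that is unknotted in $S^3$. Let $\mu$ and $\lambda=\gamma$ be its meridian and longitude. Both are killed by $\sigma$. Let $H'\subset H^1(\Gamma_{K\cup C})$ consist of the classes that are trivial on the meridians of $K$. Let $\Lambda\subset\slt\oplus\slt$ be the image of $H'$ under evaluation on $(\mu,\lambda)$.

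The cohomology of a boundary torus of $K$ is two-dimensional, and $H'$ restricts into a line in it. By Poincar\'e duality, $\Lambda$ is therefore isotropic for the form $\tr(ab')-\tr(ba')$.

Filling $C$ along $\mu\lambda^q$ gives a link $K(q)\subset S^3$ to which $\sigma$ descends, with $K(0)=K$. The space $H(K(q),\varphi\sigma)$ is the preimage in $H'$ of the kernel of
\[
P_q:\Lambda\to\slt,\qquad (a,b)\mapsto a+qb .
\]
Regard $q$ as an indeterminate, and suppose that $P_q$ has the same rank as $P_0$. Then $(0,\eta(\gamma))\in\ker P_0$ extends to a solution $(-qb(q),b(q))\in\Lambda\otimes\Omega[[q]]$. Pairing this with $(0,\eta(\gamma))$ gives $\tr(b(q)\eta(\gamma))=0$, which is false at $q=0$.

So some minor of $P_q$ of size greater than the rank of $P_0$ is a nonzero polynomial in $q$. Its degree is at most three. By our assumption on the characteristic, it is nonzero at some integer $q$. For this $q$, the space $H(K(q),\varphi\sigma)$ has smaller dimension, a contradiction.
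\end{proof}

\subsection{Canonical components of periodic links}
Let $K\cup A$ and $X$ be as in Theorem \ref{thm:main}. Since $X$ is the only canonical component, it is invariant under all sign twists. In particular $X_\theta\cong X_{-\theta}$.

Let $m$ be odd and prime to the linking numbers of $A$ with the components of $K$. The $m$-fold cyclic cover of $S^3$ branched over $A$ is again $S^3$. The preimage $K_m$ of $K$ has $n$ components. Its group is normal of index $m$ in $\Gamma_{K\cup A}/\langle\!\langle\mu_A^m\rangle\!\rangle$, and it surjects onto $\Gamma_K$.

Put $\theta_m=-2\cos(\pi/m)$. This is $\zeta+\zeta^{-1}$ for a primitive $m$-th root of unity $\zeta$. So the characters in $X_{\theta_m}$ restrict to $\Gamma_{K_m}$. The next proposition is the argument of \cite{HLM,PP}, combined with the irreducibility of this fiber.

\begin{prop}\label{prop:periodic}
For all large such $m$, the link $K_m$ is hyperbolic. Restriction maps $X_{\theta_m}$ birationally to a canonical component $Y_m$ of $K_m$.
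\end{prop}

\begin{proof}
By (T3), the orbifold with cone angle $2\pi/m$ along $A$ is hyperbolic. Hence so is its cover $S^3\setminus K_m$. A suitable lift of the orbifold holonomy lies in $X_{\theta_m}$, and it restricts to a discrete faithful representation of $\Gamma_{K_m}$.

For large $m$ the fiber $X_{\theta_m}$ is irreducible of dimension $n$. Two representations with the same irreducible restriction to $\Gamma_{K_m}$ differ by a homomorphism $\Z/m\to\{\pm1\}$, which is trivial. So restriction is generically injective. The closure of its image is irreducible of dimension $n$ and contains a discrete faithful character. By (T2), it is a canonical component.
\end{proof}

The volumes of the $K_m$ tend to infinity, so infinitely many of these links are distinct. We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $V$ be defined over a number field $k$, and embed $\Qb(V)$ in $\C$ over $\Qb$. Choose a transcendence basis $t_1,\dots,t_n$ of $k(V)$. Extend $t_1,\dots,t_n,t_1-1$ to a finite set of transcendental elements $b_j$ generating the field $k(V)$. Let $R$ be the corresponding ring and $\varphi$ its inclusion in $\C$.

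Proposition \ref{prop:prescribe} gives a link $K$ and a regular representation whose traces generate $k(V)$. The closure of its character over $\Qb$ is birational to $V$ and has dimension $n$. It is therefore a regular component of $X(K)$.

Apply Theorem \ref{thm:main} with nonzero linking numbers, and map $X$ to $\C$ by $\tr\mu_A$. The regular component lies in $X_2$ and has codimension one in $X$, so it is a component of $X_2$. Assertion (1) follows from Proposition \ref{prop:periodic} and the isomorphism $X_\theta\cong X_{-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modp}]
The variety $V$ is birational to a hypersurface $\bar f(t_1,\dots,t_n,w)=0$, where $\bar f$ is absolutely irreducible, monic and separable in $w$, and defined over a finite field $\mathbb F$. Choose a number field $k$ and an unramified prime $\mathfrak p$ with residue field $\mathbb F$. Lift $\bar f$ to a polynomial $f$ over $\mathcal O_k$ that is monic in $w$. Then $f$ is absolutely irreducible.

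Let $\Omega$ be an algebraic closure of $\mathbb F(V)$, and let
\[
\varphi:\mathcal O_k[t_1,\dots,t_n,w]/(f)\to\Omega
\]
be reduction modulo $\mathfrak p$. Choose ring generators $b_j$, including the $t_i$ and $t_1-1$, whose images are transcendental. This can be done by adding $t_1$ to any generator with algebraic image. Invert the $b_j$ and $b_j+1$ to obtain $R$. A derivation $R\to\Omega$ kills $\mathcal O_k$, because $\mathfrak p$ is unramified. If it kills the $t_i$, it also kills $w$ by separability.

Proposition \ref{prop:prescribe} gives $K$ and $\sigma$ such that $\bar\rho=\varphi\sigma$ is regular. Embed $\Qb[t_1,\dots,t_n,w]/(f)$ in $\C$ over $\Qb$, and let $\rho$ be the complex representation given by $\sigma$. Cocycles preserving the traces of the meridians are the solutions of a linear system over $R$. Its solution space has dimension three over $\Omega$, and hence at most three over $\C$. So $\rho$ is regular. As before, its character is generic in a regular component.

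Apply Theorem \ref{thm:main}, with linking numbers prime to $p$ and with $\tr\bar\rho(\lambda_A)\ne\pm2$. Let $m$ be a large power of $p$. The component of $R(K\cup A)$ through $\rho$ has dimension $n+4$ and maps into $X$. Choose a number field containing $k$ and $\theta_m$ over which this component and $Y_m$ are defined. Let $\mathcal O$ be its local ring at a prime above $\mathfrak p$.

Let $\mathcal R$ be the closure of this component in the representation scheme over $\mathcal O$. It is integral and flat over $\mathcal O$. It contains $\bar\rho$, because $\bar\rho$ is a specialization of $\rho$. Since $\zeta$ has $p$-power order, $\theta_m$ reduces to $2$. So $\bar\rho$ lies on the divisor $\tr\mu_A=\theta_m$ in $\mathcal R$.

We claim that no component of this divisor through $\bar\rho$ lies in the special fiber. Such a component would have dimension $n+4$ over the residue field. But near $\bar\rho$ the image of $\lambda_A$ has distinct eigenvalues, so the condition $\tr\mu_A=2$ forces $\mu_A\mapsto I$. The component would then lie in $\Hom(\Gamma_K,SL_2)$. Since $\bar\rho$ is regular, that scheme has dimension at most $n+3$ at $\bar\rho$. This proves the claim.

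Hence $\bar\rho$ is a specialization of representations with characters in $X_{\theta_m}$. By Proposition \ref{prop:periodic}, the character of $\bar\rho|_{\Gamma_{K_m}}$ lies in the reduction of $Y_m$. The group $\Gamma_{K_m}$ surjects onto $\Gamma_K$, so the values of this character generate the field $\mathbb F(V)$. Its closure over $\Fb$ is therefore birational to $V$. This closure has dimension $n$, so it is an irreducible component of the reduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), apply Theorem \ref{thm:limit} to a variety $V$ of general type with large geometric genus. Complete $X\to\C$ to a projective family. Its general fiber is irreducible. By Takayama's theorem, for large $m$ the plurigenera of $Y_m$ are at least those of $V$.

For (2), write the abelian variety as a quotient of the Jacobian of a curve $V$ of positive genus, and apply Theorem \ref{thm:modp}. Normalizing the model of the canonical curve gives a component of the special fiber that dominates $V$. This component has positive genus, so every semistable model has a component dominating it. The abelian part of the reduction of the Jacobian is the product of the Jacobians of the components of a semistable model.
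\end{proof}

\end{document}
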